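# THE EXACT KIEFER–WOLFOWITZ THEOREM FOR WICKSELL'S PROBLEM

Claude

*Autonomous unpublished manuscript*

Wang and Woodroofe showed that the integrated naive estimator in Wicksell's problem lies within $O_p(n^{-1}\log n)$ of its least concave majorant on compact intervals, under smoothness, curvature and boundedness conditions. We find the exact size of this distance. Multiplied by $n/\log n$, its supremum over the whole half-line converges almost surely to an explicit limit, and no smoothness or curvature is needed. On compact intervals of smoothness we also find the limit distribution and the sharp tail condition on the response.

**1. Introduction.** This paper takes up the comparison theorem of Wang and Woodroofe [15] for Wicksell's problem [16], in which a distribution of radii in space must be recovered from planar data. Groeneboom and Jongbloed [7] introduced isotonic methods for the problem. In [15] they were extended to a regression function that arises in the study of stellar velocities.

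In both settings a concave function $U$ has an unbiased estimator $U_n^\#$ that is not concave, and one replaces it by its least concave majorant $\tilde U_n$. In the spirit of Kiefer and Wolfowitz [8], it is shown in [15] that $\tilde U_n-U_n^\#=O_p(\log n/n)$ uniformly on a compact interval, if the response is bounded and $U''$ is continuous and negative there. On intervals with length of order $\sqrt{\log n/n}$ the bound is $o_p(\log n/n)$.

To our knowledge these are still the best bounds available. Durot and Tocquet [5] found the exact order of the corresponding distance in monotone regression. Durot and Lopuhaä [4] obtained global and local upper bounds in a general framework, which they note does not cover Wicksell's problem. In models with cube root asymptotics, central limit theorems for $L_p$ distances are known (see [9]), as is a Gumbel law for the uniform error of the isotonic estimator itself [3]. Later work on Wicksell's problem includes the bootstrap [14] and pointwise efficiency [6].

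Our main result is that, under moment conditions alone,
$$\frac n{\log n}\sup_{t\ge0}\,[\tilde U_n(t)-U_n^\#(t)]\to\frac{\log2}2\operatorname*{ess\,sup}_{t\ge0}\frac{\sigma^2(t)}{|U''(t)|}\qquad\text{w.p.1},$$
where $\sigma^2$ is the variance function of [15]. In Wicksell's original problem even the moment conditions can be dropped. On compact intervals we show that the fluctuations are Gumbel and that slightly less than a fourth moment of the response suffices. The exact order in the local theorem of [15] turns out to be $\log\log n/n$.

The theorems are stated in Section 2 and applied in Section 3. Section 4 contains localization and kernel lemmas, and Sections 5–7 contain the proofs. The Gaussian calculation uses the method of Pickands [10, 11], which Qualls and Watanabe [12] extended to regularly varying covariances, together with the harmonic mean formula of [1]. The passage to an extreme value law through a strong approximation follows the scheme of Bickel and Rosenblatt [2].

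**2. The main results.** The model is that of [15]. A random vector $\mathbf X\in\mathbb R^3$ and a response $Z\ge0$ have a joint density $\rho(\|\mathbf x\|,z)$ with respect to the product of Lebesgue measure and a sigma finite measure $\nu$. We assume throughout that $EZ^2<\infty$. Let $X=\|\mathbf X\|^2$, and let $Y$ be the sum of squares of the first two coordinates. Let $(X_i,Y_i,Z_i)$ be independent copies of $(X,Y,Z)$, of which $(Y_i,Z_i)$ is observed. Put
$$\varphi_j(x)=\int z^j\rho(\sqrt x,z)\,\nu\{dz\},\qquad \kappa=\pi^2\varphi_1,\qquad \sigma^2(y)=\pi\int_y^\infty\frac{\varphi_2(x)\,dx}{\sqrt{x-y}}.$$
With $\mathcal AF(x)=\int_0^xF(y)(x-y)^{-1/2}dy$, we have
$$E[Z^jF(X)]=2\pi\int\sqrt x\,\varphi_j(x)F(x)\,dx,\qquad E[Z^jF(Y)]=\pi\int\varphi_j\,\mathcal AF.\tag1$$
In particular, $E[Z^2F(Y)]=\int\sigma^2F$. Let
$$h_t(y,z)=2z\big[\sqrt y-\sqrt{(y-t)_+}\big],\qquad U_n^\#(t)=\frac1n\sum_{i=1}^nh_t(Y_i,Z_i),\qquad U(t)=EU_n^\#(t).$$
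Then $U'(t)=\int_t^\infty\kappa$, so $U$ is concave and $U''=-\kappa$ a.e. Let $\tilde U_n$ be the least concave majorant of $U_n^\#$ on $[0,\infty)$. For a nondegenerate interval $I\subset[0,\infty)$, define
$$D_n=\tilde U_n-U_n^\#,\qquad M_n(I)=n\sup_ID_n,\qquad \beta=\frac{\sigma^2}\kappa,\qquad B(I)=\operatorname*{ess\,sup}_I\beta\in[0,\infty],$$
where $0/0=0$. Neighborhoods are taken relative to $[0,\infty)$, and $\varepsilon_n=\sqrt{\log n/n}$.

THEOREM 2.1. (i) *For every $I$, $\liminf M_n(I)/\log n\ge\frac12B(I)\log2$ w.p.1.*

(ii) *If $E\exp\{\epsilon Z^2(1+X)\}<\infty$ and $EX^\epsilon<\infty$ for some $\epsilon>0$, then*
$$\frac{M_n([0,\infty))}{\log n}\to\frac{\log2}2B([0,\infty))\qquad\text{w.p.1}.\tag2$$

(iii) *If $I$ is compact and $E\exp(\epsilon Z^2)<\infty$ for some $\epsilon>0$, then $\limsup M_n(I)/\log n\le\frac12B(J)\log2$ w.p.1 for every interval $J$ that is a neighborhood of $I$.*

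Thus, in case (ii), the rate $\log n/n$ holds on the half-line if and only if $\sigma^2/\kappa$ is essentially bounded. The other two theorems use the following condition.

(R) $I=[t_0,t_1]$, $J$ is a compact interval and a neighborhood of $I$, $\kappa$ is positive and continuous on $J$, and $\varphi_2$ is bounded on $J$.

Under (R), $\beta$ is positive and continuous near $I$. For bounded $Z$, (R) is the hypothesis of Theorem 2.1 of [15], read on a neighborhood of $I$ as in its proof. In that case (i) and (iii) give the almost sure limit of $M_n(I)/\log n$. For convergence in probability, boundedness can be relaxed to
$$P[Z>z,\ Y\in J]=o(z^{-4}\log^3z),\qquad z\to\infty.\tag3$$
Below, $I_n\subset I$ are closed intervals for which $N_n:=\sqrt n\,|I_n|\to\infty$. The choice $I_n=I$ is allowed.

THEOREM 2.2. *Assume* (R). *If* (3) *holds, then*
$$\frac{M_n(I_n)}{\log N_n}-B(I_n)\log2\to0\qquad\text{in probability}.\tag4$$
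*Conversely, if* (4) *holds for $I_n=I$, then* (3) *holds with $J$ replaced by any compact subset of $(t_0,t_1)$.*

For $x\ge e^3$, define the decreasing function
$$\Lambda_n(x)=\frac{(\log x)^{3/2}}{8\pi\log2}\int_{I_n}\sqrt{\frac{n\kappa(t)}{2x}}\exp\Big\{-\frac x{\beta(t)\log2}\Big\}\,dt.$$
Let $\omega$ be the modulus of continuity of $\kappa$ on $J$.

THEOREM 2.3. *Assume* (R), (3) *and $\omega(\delta)\log\delta\to0$ as $\delta\to0$. Then*
$$\sup_{x\ge e^3}\big|P[M_n(I_n)\le x]-e^{-\Lambda_n(x)}\big|\to0.$$
*If $\Lambda_n(x_n)=1$, then $[M_n(I_n)-x_n]/[B(I_n)\log2]$ converges in law to the Gumbel distribution $\exp(-e^{-y})$.*

**3. Applications.**

*The corpuscle problem.* The setting of [7] corresponds to $Z\equiv1$, with $\varphi_0$ proportional to the density of the squared radii of the spheres.

COROLLARY 3.1. *If $Z\equiv1$, then, for every density $\rho$,*
$$\frac n{\log n}\sup_{t\ge0}D_n(t)\to\frac{\log2}{2\pi}\operatorname*{ess\,sup}_{t\ge0}\frac1{\varphi_0(t)}\int_t^\infty\frac{\varphi_0(x)\,dx}{\sqrt{x-t}}\qquad\text{w.p.1}.$$

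PROOF. Let $B=B([0,\infty))$. If $B=\infty$, use Theorem 2.1(i). Otherwise, for almost every $y$,
$$U'(y)=\int_y^\infty\frac{\sigma^2(t)\,dt}{\sqrt{t-y}}\le B\int_y^\infty\frac{\kappa(t)\,dt}{\sqrt{t-y}}=\pi B\sigma^2(y)\le-\pi B^2U''(y).$$
So $U'$ decays exponentially. By (1), $X$ has an exponential moment, and Theorem 2.1(ii) applies. □

The limit is $(\log2)/\pi$ if $\mathbf X$ is uniform on the unit ball, and $(\log2)/\sqrt{2\pi}$ if $\mathbf X$ is standard normal.

*Stellar velocities.* Let $Z$ be a squared velocity component. If the system has finite mass and no star exceeds the escape speed, then $Z\sqrt X$ is bounded. In Plummer's model, for example, $\varphi_0(x)\propto(1+x/3)^{-5/2}$, and $Z$ is $2\gamma(1+X/3)^{-1/2}$ times an independent Beta$(\frac12,\frac{11}2)$ variable. A Beta integral shows that $\beta\equiv16\sqrt3\gamma/(35\pi)$. So (2) holds with a finite limit, although $\inf\kappa=0$. For compact $I$, Theorem 2.3 gives a Gumbel limit for
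$$\frac{M_n(I)}{\beta\log2}-\frac12\log n+\frac12\log\log n-\frac32\log\log\log n-\log\frac{\int_I\sqrt\kappa}{8\pi(\log2)^{3/2}\sqrt\beta}.$$

*The local comparison.* Under the hypotheses of Theorem 2.2 of [15], relation (4) gives
$$\frac n{\log\log n}\sup_{|t-x|\le\varepsilon_n}D_n(t)\to\frac{\log2}2\beta(x)\qquad\text{in probability}.$$

**4. Localization and kernel lemmas.** The function $U_n^\#$ is continuous, nondecreasing, and constant beyond $\max_iY_i$. So $\{D_n>0\}$ is a disjoint union of open subintervals of $(0,\max_iY_i)$, which we call *gaps*. On each gap $\tilde U_n$ is the chord of $U_n^\#$.

LEMMA 4.1. *If $B([u,w])<\infty$, then w.p.1, $D_n$ has a zero in $[u,w]$ for all large $n$.*

PROOF. If $\sigma^2(y)=0$ for some $y\in[u,w]$, then $U_n^\#$ is constant on $[y,\infty)$, and $D_n(y)=0$. Otherwise $\kappa>0$ a.e. on $[u,w]$, so $U$ is not affine there. By the strong law, monotonicity and the bound $h_t\le2z\sqrt t$, for each $\epsilon>0$ we eventually have $|U_n^\#(t)-U(t)|\le\epsilon(1+t)$ for all $t$. The same holds for $\tilde U_n$, since $U(t)+\epsilon(1+t)$ is concave. So $\tilde U_n$ is eventually not affine on $[u,w]$. □

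A *triple* is $\theta=(a,t,b)$ with $a<t<b$. Write $L=b-a$, $p=(t-a)/L$, $q=1-p$ and $H=-p\log p-q\log q$. Let
$$f_\theta=qh_a+ph_b-h_t=z\,k_\theta(y),\qquad k_\theta(y)=2\big[\sqrt{(y-t)_+}-q\sqrt{(y-a)_+}-p\sqrt{(y-b)_+}\big].$$
Put $S_nf=\sum_{i\le n}f(Y_i,Z_i)$ and $S_n(\theta)=S_nf_\theta$. If $a\ge0$, then
$$nD_n(t)\ge S_n(\theta),\qquad\text{with equality when $(a,b)$ is a gap}.\tag5$$
Let $G_\theta(y)=[\min\{q(y-a),p(b-y)\}]_+$. Then $\int G_\theta=pqL^2/2$ and $\mathcal Ak_\theta=-\pi G_\theta$. By (1),
$$d(\theta):=-Ef_\theta=\int\kappa G_\theta,\qquad v(\theta):=Ef_\theta^2=\int\sigma^2k_\theta^2.$$
The letter $C$ denotes a positive constant that may change from line to line.

LEMMA 4.2. *The function $k_\theta$ vanishes up to $a$, decreases on $[a,t]$, increases on $[t,b]$, and is positive and decreasing on $[b,\infty)$. For $y\ge a$,*
$$k_\theta^2(y)\le pqL\min\Big\{4,\ C\Big(1+\frac{y-a}L\Big)^{-3}\Big\},\tag6$$
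*and $\|k_\theta-k_{\theta'}\|_\infty\le C|\theta-\theta'|^{1/2}$. With $w=(q,-1,p)$ and $\Gamma(u)=\frac12u^2\log|u|$,*
$$\int k_\theta k_{\theta'}=\sum_{i,j=1}^3w_iw_j'\Gamma(\theta_i-\theta_j'),\qquad\int k_\theta^2=pqHL^2.\tag7$$

PROOF. The shape follows by differentiation and convexity. Write $k_\theta(y)=\int m_\theta(s)(y-s)_+^{-1/2}ds$, where $m_\theta=p1_{(t,b)}-q1_{(a,t)}$. This gives $-2q\sqrt{pL}\le k_\theta\le2p\sqrt{qL}$. For $y>b$, Taylor's formula gives $k_\theta(y)\le\frac14pqL^2(y-b)^{-3/2}$. These bounds prove (6). The Hölder bound follows from that of the square root and from $|p-p'|\le C\min(1,|\theta-\theta'|/L)$.

Finally, $\int m_\theta=0$, and as $R\to\infty$,
$$\int_{s\vee s'}^R\frac{dy}{\sqrt{(y-s)(y-s')}}=\log(4R)-\log|s-s'|+o(1).$$
So $\int k_\theta k_{\theta'}=-\iint m_\theta(s)m_{\theta'}(s')\log|s-s'|\,ds\,ds'$, which is (7). □

The next lemma compares $v$ with $d$ without any smoothness. It matters later that $2.75<4\log2$.

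LEMMA 4.3. *Let $k=k_\theta$ and $G=G_\theta$ for $\theta=(0,p,1)$.*

(a) *If $0\le F(y)\le pq(1+y)^{-2}$, then $\mathcal AF(x)\le C\mathcal AG(x)$ for $x\ge p/2$. Also $\mathcal Ak^2\le C\mathcal AG$ everywhere.*

(b) $\mathcal Ak^2\le C\sqrt H\,\mathcal AG+C\sqrt p\,1_{\{p<1/2\}}G$.

(c) $\mathcal Ak^2\le2.7\,\mathcal AG$ *on* $[1,\infty)$.

(d) *Given $\eta,p_0>0$, there is an $R\ge1$ such that, whenever $pq\ge p_0$,*
$$\mathcal Ak^2\le2.75\,\mathcal AG+RG\qquad\text{and}\qquad\mathcal Ak^2\le(2\log2+\eta)\mathcal AG+R1_{[0,R]}.$$

PROOF. (a) Since $G$ is concave on $[0,1]$,
$$\mathcal AG(x)\ge x^{-1/2}\int_0^xG\ge\frac{pq\,(x\wedge1)}{4\sqrt x},\qquad x\ge p/2.\tag8$$
Splitting the integral at $x/2$ gives $\mathcal AF(x)\le Cpq(x\wedge1)/\sqrt x$. For the second claim use (6), and note that $k^2=4qG$ on $[0,p]$.

(b) For $x\ge\frac12$, split the integral at $(1-H)x$. Using (7) on the left part and (6) on the right part gives $\mathcal Ak^2(x)\le Cpq\sqrt{H/x}$, and (8) applies. For $x\le\frac12\le p$, use $k^2=4qG$ and $q\le C\sqrt H$.

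Now let $p<\frac12$. For $x\le p$, $\mathcal Ak^2(x)=\frac{16}3q^2x^{3/2}\le6\sqrt p\,G(x)$. On $(0,\frac12]$ we have $|k(y)|\le2\min(\sqrt p,p/\sqrt y)+2p$, so $k^2(y)\le Cp^{3/2}y^{-1/2}$. Hence $\mathcal Ak^2(x)\le Cp^{3/2}\le C\sqrt p\,G(x)$ for $p\le x\le\frac12$.

(c) Let $k_\pm$ be the positive and negative parts of $k$, and let $K=\max k=2(\sqrt q-q)\le\frac12$. For $x\ge1$ we have $\mathcal Ak(x)=0$. So $\mathcal Ak_+^2(x)\le K\mathcal Ak_+(x)=K\mathcal Ak_-(x)$, and
$$\mathcal Ak^2(x)\le\mathcal AF(x),\qquad F=k_-(k_-+K).$$
The function $k_-$ vanishes beyond $y_0=1/(1+q)$, and
$$k_-(y)=2q\sqrt y\ \text{ on }[0,p],\qquad k_-(y)=\frac{2p(1-y/y_0)}{q\sqrt y+\sqrt{y-p}}\ \text{ on }[p,y_0].$$
It follows that $F/G$ is nonincreasing on $(0,1)$, while $(x-y)^{-1/2}$ increases in $y$. Chebyshev's inequality for monotone functions, under the measure $G\,dy$, gives $\mathcal AF(x)/\mathcal AG(x)\le\int F/\int G$.

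Here $\int k_-=\frac43pq/\sqrt{1+q}$ and $\int_0^pk_-^2=2p^2q^2$. On $[p,y_0]$, $k_-$ lies below its chord, so $\int_p^{y_0}k_-^2\le\frac43pq^4/(1+q)\le\frac23pq^3$. Thus
$$\frac{\int F}{\int G}\le4q-\frac83q^2+\frac4{3\sqrt{1+q}}.$$
This is at most $7/3$ if $q\le\frac14$, and at most $\frac32+\frac8{3\sqrt5}<2.7$ otherwise.

(d) By (c) and joint continuity in $(p,x)$, there is an $\epsilon>0$ such that $\mathcal Ak^2\le2.75\,\mathcal AG$ on $[1-\epsilon,\infty)$. On $[0,1-\epsilon]$, $\mathcal Ak^2(x)\le Cx^{3/2}$ and $G(x)\ge p_0\epsilon x$. This gives the first inequality. For the second, $\mathcal Ak^2(x)/\mathcal AG(x)\to2H\le2\log2$ uniformly as $x\to\infty$, by (6) and (7). □

**5. Proof of Theorem 2.1.** We begin with the lower bound.

PROOF OF (i). Let $0<B_0<B(I)$. There are positive constants $\sigma_0,\kappa_0,z_0$ with $\sigma_0^2/\kappa_0>B_0$, and a set $\mathcal E$ of positive measure in a compact part of the interior of $I$, such that
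$$\kappa<\kappa_0,\qquad\sigma_0^2<\bar\sigma^2\le\sigma^2\le C\qquad\text{on }\mathcal E.$$
Here $\bar\sigma^2$ is the variance function of the response $Z1_{\{Z\le z_0\}}$. Fix $0<A<\sigma_0^2\log2/\kappa_0^2$. Let $\ell=\sqrt A\,\varepsilon_n$ and $\theta=(t-\ell,t,t+\ell)$.

Write $f_\theta=f_1+f_2+f_3$, where $f_3\ge0$ is the part with $y>t+\ell\log n$, and $f_1,f_2$ are the remaining parts with $z\le z_0$ and $z>z_0$. By (6), (7) and Lebesgue's differentiation theorem, for almost every $t\in\mathcal E$,
$$\frac n{\log n}\big(d(\theta),Ef_1^2,Ef_2^2,Ef_3^2\big)\to A\Big(\frac\kappa2,\ \bar\sigma^2\log2,\ (\sigma^2-\bar\sigma^2)\log2,\ 0\Big)(t).$$
By Egorov's theorem we may shrink $\mathcal E$ so that the convergence is uniform.

Suppose first that the sample size is Poisson with mean $n$, and let $T_i$ be the centered sum of $f_i$. Since $\|f_1\|_\infty\to0$, we have $\log Ee^{\lambda T_1}=(\lambda^2/2+o(1))nEf_1^2$ for each $\lambda$. Apply the Gärtner–Ellis theorem along sequences of $t$ for which $\bar\sigma^2(t)$ converges. It gives a $\gamma<\frac12$ such that, for large $n$ and all $t\in\mathcal E$,
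$$P[T_1>A\kappa_0\log n]\ge n^{-\gamma}.$$
Fix $\eta>0$. The variable $T_2$ is independent of $T_1$, and exceeds $-\eta\log n$ with probability at least $\frac12$ by Chebyshev's inequality. Since $f_3\ge0$,
$$P[T_3<-\eta\log n]\le\exp\{-(\eta\log n)^2/(2nEf_3^2)\}\le n^{-3}.$$

Choose $n^{1/2-o(1)}$ points of $\mathcal E$ at least $2\ell\log n$ apart. Their pairs $(T_1,T_2)$ are independent. So, with probability $1-O(n^{-2})$, one of these triples has sum at least $(A\kappa_0/2-3\eta)\log n$. Conditioning the sample size to equal $n$ multiplies the failure probability by $O(\sqrt n)$, which leaves it summable. Use (5) and the Borel–Cantelli lemma, and let $\eta\downarrow0$, $A\uparrow\sigma_0^2\log2/\kappa_0^2$ and $B_0\uparrow B(I)$. □

By (5), part (ii) follows from (i) and the next proposition. Part (iii) follows from the proposition and Lemma 4.1, after $J$ is shrunk to a compact interval.

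PROPOSITION 5.1. *Let $J$ be an interval with right endpoint $T\le\infty$, and let $\sigma^2\le B\kappa$ a.e. on $J$, where $0<B<\infty$. Suppose that $\exp\{\epsilon Z^2(1+X\wedge T)\}$ and $(X\wedge T)^\epsilon$ are integrable. Then w.p.1,*
$$\limsup_n\frac1{\log n}\sup\Big\{S_n(\theta):[a,b]\subset J,\ b\le\max_{i\le n}Y_i\Big\}\le\frac{B\log2}2.$$

The proof has five steps. Let $N=2^m$ and consider all $n\le N$ together. Fix $\lambda$ large and $\eta$ small. The sign $\lesssim$ means an inequality up to a factor $m^C$.

STEP 1. *Truncation and exponential bounds.* Let $c^2=C_0m$. If $C_0$ is large, the events $Z^2(1+X\wedge T)>c^2$ and $X\wedge T>N^{C_0}$ have probability $O(N^{-4})$. By the Borel–Cantelli lemma, we may replace $Z$ by $0$ on the first event and restrict attention to $b\le N^{C_0}$.

From now on $Z,\varphi_2,\sigma^2$ and $v$ refer to the truncated response, while $\varphi_1,\kappa$ and $d$ keep their original meaning. Then $\sigma^2\le B\kappa$ still holds, and $\varphi_2(x)\sqrt{1+x}\le c\varphi_1(x)$ for $x\le T$. Define the *size* of a triple by $s(\theta)=pqL/(1+t)\le1$. From (6) for $y\ge t$, and directly for $y<t$, we get $k_\theta^2(y)\le4s(\theta)(1+y\wedge T)$. Hence, using the Cauchy–Schwarz inequality for the discarded part,
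$$\|f_\theta\|_\infty\le2c\sqrt{s(\theta)},\qquad Ef_\theta=-d(\theta)+O(N^{-2}).\tag9$$

Say that $f$ is *$\lambda$-admissible* if
$$Ef+\tfrac\lambda2e^{\lambda\|f\|_\infty}Ef^2\le\frac1{\lambda N}.$$
Then $Ee^{\lambda f}\le1+1/N$, and the maximal inequality for supermartingales gives
$$P\Big[\max_{n\le N}S_nf>x\Big]\le e^{1-\lambda x}.\tag{10}$$

Let $\mathcal F$ consist of the sums $\sum_{i=1}^6c_ih_{u_i}$ with $|c_i|\le1$ and $0\le u_i\le T\wedge N^{C_0}$. Round each $c_i$ up to a multiple of $N^{-2}$. Round $u_i$ up or down, according to the sign of its coefficient, to a grid of $N^2+1$ points on which the values $Eh_u$ are equally spaced. Since $h_u$ increases with $u$ and $0\le h_u\le2c$, this yields $O(N^{24})$ functions $f^+\ge f$ with $|f^+|\le12c$ and $E(f^+-f)\le24c/N^2$. If $f$ is $\lambda$-admissible and $m$ is large, then $Ee^{\lambda f^+}\le1+2/N$. So, outside an event of probability $O(1/N)$,
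$$\max_{n\le N}S_nf\le25\lambda^{-1}\log N\qquad\text{for all $\lambda$-admissible }f\in\mathcal F.\tag{11}$$

STEP 2. *Variance bounds.* We have $\pi\int\varphi_2\,\mathcal AG_\theta=\int\sigma^2G_\theta\le Bd(\theta)$. Therefore, by (1),
$$\mathcal AF\le r\,\mathcal AG_\theta+r'\sqrt{1+a}\,G_\theta\quad\Longrightarrow\quad E[Z^2F(Y)]\le(rB+r'c)\,d(\theta).\tag{12}$$
On rescaling Lemma 4.3 to a general triple, a term $G$ becomes $\sqrt L\,G_\theta$. Part (a) gives $v\le Cd$ for all triples.

Call $\theta$ *small* if $s(\theta)<m^{-2}$. Then $c\sqrt s\to0$ uniformly, and $\|f_\theta\|_\infty\to0$. If also $q$ is bounded below, then $pL\le Cs(1+a)$. So part (b) gives
$$v\le(C\sqrt H+o(1))\,d\qquad\text{for small triples}.$$
Fix $p_0>0$ such that, for large $m$, $f_\theta$ is $\lambda$-admissible for all small triples with $pq<p_0$. For small triples with $pq\ge p_0$, part (d) gives
$$v\le(4\log2)Bd,\qquad v\le(2\log2+\eta)Bd+\pi RL^{3/2}\zeta(\theta),\qquad\zeta(\theta):=\int_a^{a+RL}\varphi_2.\tag{13}$$

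STEP 3. *Discretization.* Let $\delta=m^{-6}$, and let $\langle u\rangle$ be the largest integer power of $2$ not exceeding $\delta u$. Obtain $\theta'$ from $\theta$ by rounding

- $a$ up to a multiple of $\langle pL\wedge(1+a)\rangle$;
- $t$ down to a multiple of $\langle pL\wedge qL\rangle$;
- $b$ down to a multiple of $\langle qL\rangle$.

The lengths $t-a$ and $b-t$ change by factors $1+O(\delta)$, so $|p-p'|\le C\delta pq$. Since $[a',b']\subset[a,b]$ and $G_\theta$ is concave there, a comparison at $t'$ shows that $G_{\theta'}\le(1+C\delta)G_\theta$. Also $\|f_\theta-f_{\theta'}\|_\infty\le Cc\sqrt\delta$, because $|h_u-h_w|\le2c\sqrt{(w-u)/(1+u)}$ for $u<w\le T$.

Let $F=(k_\theta-k_{\theta'})^2$. Changing $a,t,b$ and $p$ one at a time gives $F\le C\delta pqL$. With (6), this yields $F\le C\delta^{1/3}pqL(1+(y-a)/L)^{-2}$. By Lemma 4.3(a), $\mathcal AF\le C\delta^{1/3}\mathcal AG_\theta$ to the right of $a+pL/2$. On $[a,a+pL/2]$,
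$$F(y)\le Cq^2\big[\min\{y-a,\delta(1+a)\}+\delta^2(y-a)\big].$$
Bounding the minimum by the geometric mean gives $\mathcal AF\le C\sqrt{\delta(1+a)}\,G_\theta+C\delta^2\mathcal AG_\theta$ there. By (12), $E(f_\theta-f_{\theta'})^2\le Cm^{-2}d(\theta)$.

It follows that $g=f_\theta-(1-1/m)f_{\theta'}\in\mathcal F$ satisfies
$$\|g\|_\infty\le\frac{Cc}m,\qquad Eg^2\le\frac{Cd(\theta)}{m^2},\qquad Eg\le-\frac{d(\theta)}{2m}+O(N^{-2}).$$
So $g$ is $\lambda$-admissible for large $m$, and (11) gives
$$S_n(\theta)\le[S_n(\theta')]_++25\lambda^{-1}\log N.\tag{14}$$
Only rounded triples need now be considered.

STEP 4. *Counting.* If a rounded triple is not small, each of its coordinates $u\le N^{C_0}$ is a multiple of a power of $2$ that is $\gtrsim1+u$. So there are $\lesssim1$ such triples. Their functions $f_\theta$ are $(2c)^{-1}$-admissible. By (10), their sums are all at most $m^{3/4}$, outside events whose probabilities are summable in $m$.

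For small triples with $pq<p_0$ or $v<1/(mN)$, $f_\theta$ is $\lambda$-admissible, and (11) applies. Call the remaining rounded triples *active*. Call an active triple *irregular* if $v>(2\log2+2\eta)Bd$. We claim that
$$\#\{\text{active triples}\}\lesssim N^{1/2},\qquad\#\{\text{irregular triples}\}\lesssim N^{1/4}.\tag{15}$$

By (9), an active triple has $1/N\lesssim L\le N^{C_0}$. So we may fix a dyadic range $\ell\le L<2\ell$. The coordinates are then multiples of a power of $2$ that is $\gtrsim\ell$. Hence $\lesssim1$ triples have $a$ in any given interval of length $4R\ell$. We may therefore also fix a dyadic range $u\le a<2u$ with $u\ge2R\ell$. Put $Q=u/\ell$.

This class has $\lesssim Q$ members. By (6), $\sum k_\theta^2(y)\lesssim\ell\,1_{\{y\ge u\}}$, the sum being over the class. Since $E[Z^2;X\ge u]\le c^2/u$, we get $\sum v(\theta)\lesssim1/Q$. So the class has $\lesssim\min(Q,N/Q)\le N^{1/2}$ members.

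For an irregular member, (13) gives
$$\ell^{3/2}\zeta(\theta)\gtrsim d(\theta)\gtrsim1/N.\tag{16}$$
By (1), $\zeta(\theta)\le\int_u^{3u}\varphi_2\lesssim u^{-3/2}$. So we may also fix a dyadic range $\zeta_0\le\zeta(\theta)<2\zeta_0$. Let $j$ be the number of irregular triples that remain. Their intervals $[a,a+RL]$ overlap $\lesssim1$ times. Thus $j\zeta_0\lesssim u^{-3/2}$, and (16) gives $j\lesssim NQ^{-3/2}$.

Let $\theta$ be one of these triples with the least $a$. Unless $j\lesssim1$, at least half of them begin to the right of its endpoint $b$. Then, by (16) and (8),
$$\ell^{3/2}\zeta_0\gtrsim Bd(\theta)\ge\pi\int_b^{3u}\varphi_2\,\mathcal AG_\theta\gtrsim\frac{\ell^2}{\sqrt u}\,j\zeta_0.$$
So $j\lesssim Q^{1/2}$ as well. Hence $j\lesssim(Q^{1/2})^{3/4}(NQ^{-3/2})^{1/4}=N^{1/4}$, which proves (15).

STEP 5. *Conclusion.* If $\theta$ is small and $v\le rd$, then $f_\theta$ is $2/[(1+\eta)r]$-admissible for large $m$. Use (10) and (15), with $r=(2\log2+2\eta)B$ for the active triples that are not irregular and $r=(4\log2)B$ for the others. Outside an event of probability $\lesssim N^{-\eta}$, all active triples satisfy
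$$\frac{\max_{n\le N}S_n(\theta)}{\log N}\le(1+\eta)B\max\Big\{\Big(\frac12+\eta\Big)(\log2+\eta),\ \Big(\frac14+\eta\Big)2\log2\Big\}.$$
Combine this with (14) and the Borel–Cantelli lemma, and take $N/2<n\le N$. Then let $\eta\to0$ and $\lambda\to\infty$. □

**6. A Gaussian tail probability.** Let $W$ be two-sided Brownian motion.

LEMMA 6.1. *Let $\chi$ be bounded and measurable, and let $\Sigma^2=\ell\int_u^\infty\chi^2(y)(1+(y-u)/\ell)^{-5/2}dy$. Then, with a universal $C$ and for all $z>0$,*
$$P\Big[\sup_{[a,b]\subset[u,u+\ell]}\Big|\int k_\theta\chi\,dW\Big|>z\Sigma\Big]\le Ce^{-z^2/C}.$$

PROOF. By scaling, take $u=0$ and $\ell=1$. Interpolating the bounds of Lemma 4.2 gives $|k_\theta-k_{\theta'}|\le C|\theta-\theta'|^{1/12}(1+y)^{-5/4}$. Apply Dudley's entropy bound and Borell's inequality. □

PROPOSITION 6.1. *Let $\xi(\theta)=\int k_\theta\,dW-pqL^2/2$. As $u\to\infty$,*
$$P\Big[\sup_{0\le t\le T,\ L\le A\sqrt u}\xi(\theta)>u\Big]\sim\frac T{\sqrt{2u}}\cdot\frac{(\log u)^{3/2}}{8\pi\log2}\,e^{-u/\log2},\tag{17}$$
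*uniformly for $u\le T\le u^4$ and $A$ in compact subsets of $[3,\infty)$.*

PROOF. Measure lengths in units of $\sqrt{2u}$. Put $T'=T/\sqrt{2u}$, $\alpha_1=t-a$, $\alpha_2=b-t$ and, in this proof, $c^2=2u/\log2$. Let $\Xi(\theta)=\int k_\theta\,dW/\|k_\theta\|_2$. By (7) and scaling, (17) is the probability that $\Xi(\theta)>c(\theta)$ for some $\theta$ with $0\le t\le T'$ and $L\le A/\sqrt2$, where
$$c(\theta)^2=c^2\,\frac{(1+\alpha_1\alpha_2)^2}{4\alpha_1\alpha_2}\cdot\frac{\log2}H.$$
The ratio $c(\theta)/c$ is at least $1$, and it is bounded away from $1$ outside any neighborhood of $\alpha=(1,1)$. Near that point,
$$\frac{c(\theta)^2}{c^2}=1+\frac{(\alpha_1+\alpha_2-2)^2}4+\frac{(\alpha_1-\alpha_2)^2}{8\log2}+O(|\alpha-(1,1)|^3).\tag{18}$$

Let $\mathcal R_K=\{0\le t\le T',\ |\alpha-(1,1)|\le K/c\}$. The field $c\,\Xi(\theta)/c(\theta)$ is a constant multiple of $\int k_\theta\,dW/(1+\alpha_1\alpha_2)$, so it is Hölder continuous in $L^2$. Apply Borell's inequality on cubes of side $c^{-C}$. The contribution from outside $\mathcal R_{\log c}$ is then at most $c^C\exp\{-c^2/2-(\log c)^2/C\}$, which is negligible.

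Let $\Delta=c^{-1}\sqrt{\log2/\log c}$, and let $\bar\Phi$ be the standard normal tail. By (18),
$$\mathcal I:=\frac1{4\Delta^3}\int_{\mathcal R_{\log c}}\bar\Phi(c(\theta))\,d\theta\sim\frac{T'\bar\Phi(c)}{4\Delta^3}\cdot\frac{\pi\sqrt{32\log2}}{c^2}.$$
The right side of (17) is asymptotic to $(2\pi)^{-3/2}\mathcal I$. We show that the left side is too.

*Local structure.* Let $r$ be the correlation of $\Xi(\theta)$ and $\Xi(\theta+\delta)$, with $\alpha$ near $(1,1)$. For small $\delta$, the terms $i\ne j$ of (7) contribute a smooth symmetric function of the two triples that equals $1$ on the diagonal. This contribution is therefore $1+O(|\delta|^2)$, and
$$1-r=\frac{\sum_iw_i^2\delta_i^2}{2\|k_\theta\|_2^2}\log\frac1{|\delta|}+O(|\delta|^2).\tag{19}$$
Moreover, $r$ is bounded away from $1$ when $|\delta|$ is bounded away from $0$. Indeed, distinct kernels are not proportional, and $r\to0$ as $|\delta|\to\infty$.

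For $z\in\mathbb R^3$ let $\delta(z)=\Delta(2z_1,z_2,2z_3)$. For this increment, $c^2(1-r)\to|z|^2/2$ uniformly on $\mathcal R_{\log c}$. Let $c'\sim c$ and condition on $\Xi(\theta)=c'+y/c'$. Computing conditional means and covariances gives
$$c'[\Xi(\theta+\delta(z))-c']\Rightarrow y+\langle z,\mathbf N\rangle-|z|^2/2,\tag{20}$$
where $\mathbf N$ is standard normal in $\mathbb R^3$. On bounded sets, (19) bounds the variances of the increments by $C|z-z'|$. So (20) holds for the topology of locally uniform convergence.

*Upper bound.* Cover $\mathcal R_{\log c}$ by a grid of boxes $\theta+\delta([0,S]^3)$, and let $c'$ be the least value of $c(\cdot)$ on a box. Integrate (20) over $y$, using Borell's inequality for domination. Uniformly over the boxes,
$$\frac{P[\sup_{\rm box}\Xi>c']}{\bar\Phi(c')}\to E\exp\max_{z\in[0,S]^3}\{\langle z,\mathbf N\rangle-|z|^2/2\}=\Big(1+\frac S{\sqrt{2\pi}}\Big)^3.$$
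Since $c\Delta\to0$, the sum of the $\bar\Phi(c')$ is a Riemann sum asymptotic to $\mathcal I/S^3$. Let $S\to\infty$.

*Lower bound.* Fix $K$, and let $4\Delta^3V$ be the volume of $\{\theta\in\mathcal R_K:\Xi(\theta)>c(\theta)\}$. By Fubini's theorem,
$$P[V>0]=\frac1{4\Delta^3}\int_{\mathcal R_K}\bar\Phi(c(\theta))\,E[V^{-1}\mid\Xi(\theta)>c(\theta)]\,d\theta.\tag{21}$$
Two standard normal variables with correlation $r$ both exceed $c$ with probability at most $\bar\Phi(c\sqrt{2/(1+r)})\le\bar\Phi(c)e^{-c^2(1-r)/4}$. Also $\bar\Phi(c)/\bar\Phi(c(\theta))$ is bounded on $\mathcal R_K$. By (19) and the remark after it, $c^2(1-r)\ge|z|^2/C$ if $|\delta(z)|\le c^{-1/2}$, and $c^2(1-r)\ge c/C$ otherwise. So the part of $V$ that comes from $|z|>S$ has a conditional mean that tends to $0$ as $c\to\infty$ and then $S\to\infty$.

For $|z|\le S$, use (20) with $c'=c(\theta)$. Here $c[c(\theta+\delta(z))-c(\theta)]\to0$, and $y$ is asymptotically standard exponential. The limit in (20) is positive on a ball whose squared radius $2y+|\mathbf N|^2$ is a $\chi_5^2$ variable. So the conditional expectation in (21) is, uniformly, at least
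$$\frac3{4\pi}E(\chi^2_5)^{-3/2}-o(1)=(2\pi)^{-3/2}-o(1).$$
Let $K\to\infty$. □

**7. Proof of Theorems 2.2 and 2.3.** Assume (R). Choose compact intervals $I\subset J_1\subset J_2=[w_0,w_1]\subset J$, each a neighborhood of the one before. Since $\varphi_2$ is bounded on $J$ and $\sqrt x\varphi_2$ is integrable, $\sigma^2$ is Hölder continuous of order $\frac12$ on $J_2$. It is also positive there. Similarly, the measure $E[Z;Y\in dy]$ has a bounded density on $J_2$.

Until the proof of the converse, assume (3). Let $\tau=n^{0.245}$. An observation with $Y\in J_2$ is *light* if $Z\le\tau$ and *heavy* otherwise. On $J_2$, write $\sigma^2=\sigma_n^2+e_n$ for the corresponding decomposition, and put $\sigma_n=0$ elsewhere. The functions $e_n$ are uniformly Hölder of order $\frac12$, and $\int_{J_2}e_n\le\tau^{-2+o(1)}$ by (3). Hence, for large $n$,
$$\sup_{J_2}e_n\le C\Big(\int_{J_2}e_n\Big)^{1/3}\le n^{-0.16}.\tag{22}$$

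We use the following theorem of Sakhanenko [13]. Let $r>2$. Independent centered variables $\eta_j$ can be coupled with independent centered normal variables $\eta_j'$ of the same variances so that
$$P\Big[\max_k\Big|\sum_{j\le k}(\eta_j-\eta'_j)\Big|>x\Big]\le C_rx^{-r}\sum_jE|\eta_j|^r,\qquad x>0.$$

PROPOSITION 7.1. *For each $n$, the sample can be coupled with $W$ and a Poisson process $\mathcal P$ of heavy points, independent of $W$, so that with probability tending to one,*
$$\Big|S_n(\theta)-\sqrt n\int k_\theta\sigma_n\,dW+nd(\theta)\Big|\le\Pi(\theta)+n^{-0.002}(1+nL^2)\tag{23}$$
*for all triples in $J_1$. Here $\Pi(\theta)=\sum_{(y,z)\in\mathcal P}z|k_\theta(y)|$, and $\mathcal P$ has the same mean measure as the heavy part of the sample.*

PROOF. Observations with $Y<w_0$ contribute nothing. For those with $Y>w_1$, the second and third derivatives of $t\mapsto h_t$ are bounded by $CZ$ on $J_1$. So the second derivative of their centered sum is $O_p(\sqrt n)$ uniformly, and their centered contribution is $O_p(\sqrt n)L^2$. By (6) and (22), the mean of the heavy contribution is at most $Cn^{0.84}\tau^{-1}L^{3/2}\le n^{-0.1}(nL^2)^{3/4}$ in absolute value.

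Let $N'$ be an independent Poisson variable with mean $n$, and let $\mathcal P$ consist of the heavy points among the first $N'$ observations. With probability tending to one, $|N'-n|\le\sqrt n\log n$ and no observation with index between $n$ and $N'$ is heavy. Among those observations, the light responses in a given interval of length $n^{-1/2}$ have a sum with mean $O(\log n)$. By Chernoff's bound, this sum exceeds $\tau\log n$ with probability at most $2/n$. Cover $J_2$ by such intervals and use (6). Replacing $n$ by $N'$ then changes the light contribution by at most $C\tau(\log n)\sqrt L(1+L\sqrt n)$.

Let $F(y)$ be the sum of the light responses with $i\le N'$ and $Y_i\le y$. It is independent of $\mathcal P$. Divide $J_2$ into $n$ equal cells. The increments of $F$ over the cells are independent, with bounded means and with $j$th cumulants at most $C\tau^{j-2}$ for $j\ge2$. So their $r$th moments are $O(\tau^r)$ for each even $r$.

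Apply Sakhanenko's theorem with $r$ large, independently of $\mathcal P$, and realize the normal variables as integrals of $\sqrt n\,\sigma_n\,dW$ over the cells. The moment bound also controls the oscillation of the monotone function $F$ within cells, and the Gaussian oscillation is $O_p(\sqrt{\log n})$. Thus, with probability tending to one,
$$\sup_{y\in J_2}\Big|F(y)-EF(y)-\sqrt n\int_{w_0}^y\sigma_n\,dW\Big|\le n^{0.247}.$$
By Lemma 4.2, $k_\theta$ has total variation at most $C\sqrt L$. Integration by parts gives an error of at most $Cn^{0.247}\sqrt L$. Adding the errors proves (23). □

We next bound $\Pi$. By (3), $\mathcal P$ has at most $n^{0.03}$ points on average. By (22), their locations have intensity at most $ne_n/\tau^2\le n^{0.35}$. Let $\varrho=n^{-0.4}$. With probability tending to one, the locations are at least $\varrho$ apart. By (3) again, the responses are then also at most $z_n$, for a suitable sequence $z_n=o(n^{1/4}\log^{3/4}n)$ and outside an event of vanishing probability. Now (6) gives $\Pi(\theta)\le Cz_n\sqrt L(1+L/\varrho)$. Thus, uniformly,
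$$\Pi(\theta)=o(\log n)\ \text{ for }L\le C\varepsilon_n,\qquad\Pi(\theta)=o(nL^2)\ \text{ for }L\ge\varepsilon_n/C.\tag{24}$$
If $L\le\varrho$ and no heavy point is within $3\varrho$ of $t$, then
$$\Pi(\theta)\le Cz_nL^2\varrho^{-3/2}\le n^{-0.1}\,nL^2.\tag{25}$$

Fix $0<\lambda<\infty$ and define $x=x_n(\lambda)$ by $\Lambda_n(x)=\lambda$. For each $\epsilon>0$, uniform continuity shows that $\beta>B(I_n)-\epsilon$ on a fraction of $I_n$ that is bounded below. Hence
$$x\sim B(I_n)\log2\cdot\log N_n,\qquad\Lambda_n\big(x+yB(I_n)\log2\big)\to\lambda e^{-y}\quad(y\in\mathbb R).\tag{26}$$

PROPOSITION 7.2. *There are $r_n=o(1)+O(x\,\omega(n^{-1/3}))$ for which*
$$P[M_n(I_n)\le x-r_n]-o(1)\le e^{-\lambda}\le P[M_n(I_n)\le x+r_n]+o(1).$$

PROOF. Events of vanishing probability are discarded without further comment. Let $\ell=A\sqrt{x/n}$, with $A$ large.

*Gaps are short.* By Lemma 4.1, a gap that meets $I_n$ lies in $J_1$. The triple formed by its endpoints and midpoint has $S_n(\theta)>0$ and $d(\theta)\ge L^2/C$. Suppose that $L\ge\ell$.

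If $|I_n|>\varrho$, then $\ell\ge\varepsilon_n/C$ and (24) applies. If $|I_n|\le\varrho$, no heavy point is within $4\varrho$ of $I_n$, and (24) or (25) applies. In both cases the right side of (23) is $o(nL^2)$, so $\int k_\theta\sigma_n\,dW\ge\sqrt nL^2/C$. Apply Lemma 6.1 on each range $2^j\ell\le L<2^{j+1}\ell$. The probability of such a triple is at most $CN_n\sum_{j\ge0}\exp(-4^jA^2x/C)$, which tends to $0$ if $A$ is large. So
$$M_n(I_n)=\sup\{[S_n(\theta)]_+:t\in I_n,\ a\ge0,\ L\le\ell\}.$$
All triples below have $L\le\ell$.

*Blocks.* Divide $I_n$ into equal blocks with length between $x^3/\sqrt n$ and $2x^3/\sqrt n$. The *core* of a block is what remains after a length $x^2/\sqrt n$ is removed from each end. In block $j$ choose a point $y_j$ at which the integrand of $\Lambda_n(x)$ equals its average over the block. For $t$ in that block, let
$$\xi_j(\theta)=\sqrt n\,\sigma(y_j)\int k_\theta\,dW-n\kappa(y_j)pqL^2/2.$$
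With lengths measured in units of $\sigma(y_j)/[\sqrt n\kappa(y_j)]$, this field is distributed as $\beta(y_j)\xi$. By Proposition 6.1, the probabilities $p_j=P[\sup\xi_j>x]$ satisfy
$$\sum_jp_j\to\lambda,\qquad\max_jp_j\to0,\qquad p_j\ge e^{-Cx}.$$
Changing the level by $o(1)$ multiplies them by $1+o(1)$. An exceedance outside the core has probability $O(p_j/x)$.

For $t$ in the core, restrict the Wiener integral in $\xi_j$ to the block. The restricted fields are independent. On intervals of length $3\ell$, the omitted part has $\sqrt n\,\Sigma\le Cx^{-5/8}$ in Lemma 6.1. So it is everywhere at most $x^{-1/16}$, except with probability $CN_n\exp(-x^{9/8}/C)\to0$. Therefore
$$P\Big[\max_j\sup\xi_j\le x\Big]\to e^{-\lambda},\tag{27}$$
and exceedances occur only in cores.

*Return to the sample.* By (22), $|\sigma_n(y)-\sigma(y_j)|\le C(n^{-0.16}+|y-y_j|^{1/2})$ for $y\ge w_0$. So, by Lemma 6.1, replacing $\sigma_n$ by $\sigma(y_j)$ in (23) costs $o(1)$ uniformly. Replacing $\kappa$ by $\kappa(y_j)$ costs at most $n\ell^2\omega(n^{-1/3})$.

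Call a block *exposed* if it is within $3\varrho$ of a heavy point. By (23)–(25), there are $r_n$ as stated and $0\le r_n'=o(\log n)$ such that $|S_n-\xi_j|\le r_n$ on unexposed blocks and $|S_n-\xi_j|\le r_n+r_n'$ on exposed ones.

A block is exposed with probability $O(n^{-0.05})$, independently of $W$. Moreover,
$$P[\sup\xi_j>x-r_n']\le n^{o(1)}p_j.$$
This follows from Proposition 6.1 if $r_n'\le x/2$, and from $p_j\ge e^{-Cx}$ otherwise. Summing over $j$ shows that $\sup\xi_j\le x-r_n'$ on all exposed blocks. So the event in (27) implies $M_n(I_n)\le x+r_n$, and its complement implies $M_n(I_n)>x-r_n$. □

PROOF OF THEOREM 2.2. Continuity of $\kappa$ gives $r_n=o(x)$. So (4) follows from Proposition 7.2 and (26), on letting $\lambda\to0$ and $\lambda\to\infty$.

For the converse, suppose that (3) fails for a compact set $I'\subset(t_0,t_1)$. Fix $K>0$. There is a $\gamma>0$ such that, for infinitely many $n$, the set
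$$\{(y,z):y\in I',\ z>Kn^{1/4}\log^{3/4}n\}$$
has probability at least $\gamma/n$. Since $Y$ has a density, it has a subset $\mathcal E_n$ of probability exactly $\gamma/n$.

For $(y,z)\in\mathcal E_n$, let $\theta=(y-2\varepsilon_n,y-\varepsilon_n,y)$. Then
$$f_\theta(y,z)=(2-\sqrt2)z\sqrt{\varepsilon_n}\ge\tfrac12K\log n.$$
The sum of $f_\theta$ over $n-1$ other observations has mean and variance $O(\log n)$, uniformly in $y$. So, with probability $e^{-\gamma}-o(1)$, none of them is in $\mathcal E_n$ and their sum exceeds $-C\log n$, where $C$ does not depend on $K$. Summing over the index of the single observation in $\mathcal E_n$ gives
$$\limsup_nP\big[M_n(I)\ge(K/2-C)\log n\big]\ge\gamma e^{-\gamma}>0.$$
For large $K$ this contradicts (4). □

PROOF OF THEOREM 2.3. Now $r_n\to0$, because $x=O(\log n)$. By (26), for $\lambda'<\lambda<\lambda''$ and large $n$,
$$x_n(\lambda'')+o(1)\le x_n(\lambda)\le x_n(\lambda')-o(1)$$
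for any given $o(1)$ terms. Proposition 7.2, applied at $\lambda'$ and $\lambda''$, therefore gives $P[M_n(I_n)\le x_n(\lambda)]\to e^{-\lambda}$ for every $\lambda$. Monotonicity in $\lambda$ makes the convergence uniform. The Gumbel limit follows from the second part of (26). □
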